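\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{conventions}[equation]{Conventions}
\def\phi{\varphi}
\newcommand{\ovk}{\overline{K}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\sll}{\mathcal{L}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eet}{\operatorname{\acute{e}t}}
\newcommand{\dr}{\operatorname{dR}}
\newcommand{\hk}{\operatorname{HK}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\crr}{\operatorname{cr}}
\newcommand{\synt}{\operatorname{syn}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\DM}{\mathrm{DM}_{\mathrm{gm}}(K,\Q_p)}

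\begin{document}
\title[Uniqueness of period morphisms via moving divisors]{On uniqueness of $p$-adic period morphisms via moving divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Nizio{\l}'s theorems that the syntomic, almost \'etale, motivic, and $h$-cohomology period morphisms coincide for varieties that need not be proper. The main step shows that a functorial endomorphism of Hyodo-Kato cohomology that respects Frobenius and the Hodge filtration is determined by its value on a point. We prove this by moving an ample divisor without changing it modulo $p$.

It follows that a period isomorphism is characterized by its formal properties, so the constructions do not have to be compared with one another. We use $K$-theory only for the assertions that mention it.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A $p$-adic period morphism identifies the \'etale cohomology of a variety over a $p$-adic field with its Hyodo-Kato cohomology, after extension of scalars to a ring of periods. We are concerned with four constructions:
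\begin{itemize}
\item the syntomic one of Fontaine-Messing, Kato, and Tsuji \cite{FM}, \cite{Ts};
\item the almost \'etale one of Faltings \cite{Fa};
\item the motivic one of Nizio{\l} \cite{N1};
\item the $h$-cohomology one of Beilinson \cite{Be}.
\end{itemize}
Nizio{\l} compared the first three for proper varieties in \cite{N2}. In \cite{N3} she treated open varieties and Beilinson's construction. We reprove the two main theorems of that paper.

Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$. Put $F=W(k)[1/p]$ and fix a uniformizer $\pi$. Consider a proper semistable $\so_K$-scheme $X$ of pure relative dimension $d$, with horizontal divisor $D$ and $U=X\setminus D$. The first theorem is about cohomology with compact support.

\begin{theorem}\label{intro1}
\begin{enumerate}
\item There is exactly one natural isomorphism
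$$\alpha_i:\ H^i_{\eet,c}(U_{\ovk},\Q_p)\otimes\B_{\st}\xrightarrow{\sim}H^i_{\hk,c}(X)\otimes_F\B_{\st},\qquad i\geq0,$$
that
\begin{enumerate}
\item is $\B_{\st}$-linear and commutes with the Galois action and Frobenius;
\item becomes a filtered isomorphism onto $H^i_{\dr,c}(X_K)\otimes_K\B_{\dr}$ over $\B_{\dr}$;
\item matches the \'etale and syntomic higher Chern classes of $p$-adic $K$-theory.
\end{enumerate}
Uniqueness holds for each pair $(X,D)$ separately.
\item The syntomic, almost \'etale, and motivic constructions all give $\alpha_i$.
\end{enumerate}
\end{theorem}

The second theorem allows any supports and passes to motives.

\begin{theorem}\label{intro2}
The syntomic, almost \'etale, and $h$-cohomology period morphisms agree on the cohomology of semistable pairs, with or without supports. Each has a unique lift to Voevodsky's category $\DM$. These lifts coincide and respect (mixed) products.
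\end{theorem}

\begin{remark}
Gilles \cite{Gi} identified the syntomic period morphism with that of \v{C}esnavi\v{c}ius-Koshikawa by comparing their local definitions. There are uniqueness statements for comparison maps on affine formal schemes \cite[Sec.~18]{BS} and on rigid motives \cite{Ca}. Asai \cite[Sec.~3.3]{As} compares two period isomorphisms for the unipotent fundamental group of $\PP^1\setminus\{0,1,\infty\}$ by showing inductively that their ratio is trivial. We do not know an earlier source for our criterion, Theorem \ref{criterion}.
\end{remark}

\begin{remark}
The ingredients of its proof are borrowed. Raising the order of a pole by differentiating in a family goes back to Griffiths \cite{Gr}, and the use of all sufficiently ample divisors recalls Nori's connectivity theorem \cite{No}. Playing a fixed Frobenius against a moving Hodge filtration is the method of Lawrence-Venkatesh \cite{LV}. Generic classical points of $p$-adic families appear in \cite{Ch} and \cite{MP}. We also use Jouanolou's device and Nori's cellular filtrations.
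\end{remark}

\subsection{Proof of Theorem \ref{intro1}}
The ratio of two period isomorphisms has the form $1+g$, where $g$ is an endomorphism of Hyodo-Kato cohomology that respects Frobenius and the Hodge filtration. We show that $g=0$ by induction on the degree $n$, reducing to varieties of dimension $n$.

Let $Y=\{f=0\}$ be a sufficiently ample divisor. Replacing $f$ by $f+ps$ changes the Hodge filtration on the cohomology of $X\setminus Y$, but not the Frobenius module. The derivatives of the logarithmic forms $\eta/(f+ps)$ span all top forms with poles along $Y$, so the moving subspace $F^n$ spans $H^n$. Since Frobenius equivariant maps form a finite dimensional $\Q_p$-vector space, a single well-chosen $Y$ has the property that any such map killing $F^n$ is zero. We use this twice. Its transpose and the inductive hypothesis show that $g$ kills $F^1$. The statement itself then gives $g=0$.

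Thus the maps of Tsuji and Faltings agree, and we never need the compatibility of Faltings' map with higher Chern classes. For the assertions about $K$-theory we keep Nizio{\l}'s idea that Chern classes span \'etale cohomology. We deduce this from the known case of a smooth variety by applying the five lemma to the total Chern class. This replaces the analysis of $\gamma$-filtrations of simplicial schemes in \cite[Sec.~2]{N3}, and the comparison theorems of \cite[Sec.~3]{N3} are not needed.

\subsection{Proof of Theorem \ref{intro2}}
The same criterion applies to Beilinson's map. There is no need to sheafify the other two maps in the $h$-topology, or to express the maps of Faltings and Beilinson through syntomic cohomology. As in \cite{N3}, the lift of Beilinson's map to motives is taken from \cite{DN}. It is the only lift, because the cohomology of any motive is a subquotient of the cohomology of pairs.

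\begin{conventions}
The letter $L$ denotes a finite extension of $K$ in $\ovk$, with uniformizer $\pi_L$ and residue field $k_L$, and $F_L=W(k_L)[1/p]$. The branch of the logarithm with $\log\pi=0$ is used both for $\B_{\st}\to\B_{\dr}$ and for Hyodo-Kato isomorphisms. We identify Beilinson's Hyodo-Kato cohomology with the classical one as in \cite[(31)]{NN}. The constructions of Tsuji, Faltings, and Beilinson are taken as known; Section \ref{crit-sec} says what we use about them. No result of \cite{N3} is used.
\end{conventions}

\section{Preliminaries}
This section fixes notation for cohomology with partial supports and records three standard facts.

\subsection{Cohomology of semistable triples}
A {\em triple} $P=(X,A,B)$ over $L$ consists of a proper $\so_L$-scheme $X$ and reduced divisors $A,B$ without common components such that, Zariski locally, $X$ is \'etale over
$$\Spec\so_L[V_0,\dots,V_u,U_1,\dots,U_m]/(V_0\cdots V_u-\pi_L)$$
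and $A+B$ is given by $U_1\cdots U_s=0$, for some $s\le m$. Its dimension is the relative dimension of $X$, and it is {\em projective} if $X$ is. If $P'$ is a triple over $L'\supset L$, a {\em morphism} $P'\to P$ is an $\so_L$-morphism $X'\to X$ that sends $(X'\setminus A')_{L'}$ into $X\setminus A$ and $B'$ into $B$.

Let $B_I$ run over the intersections of components of $B$, with $B_\emptyset=X$. Give them the log-structure defined by $A$ and the special fiber. They form a cube of semistable log-schemes. We write $H^i_{\eet}(P)$, $H^i_{\dr}(P)$, $H^i_{\hk}(P)$ for the cohomology of the total fiber of the corresponding cube of complexes. The usual resolution of the ideal of $B$ by the $B_I$ identifies this with cohomology with compact support along $B$. In particular,
\begin{align*}
H^i_{\eet}(P)&=H^i\big((X\setminus A)_{\ovk},(B\setminus A)_{\ovk};\Q_p\big),\\
H^i_{\dr}(P)&=H^i\big(X_L,\Omega^\bullet(\log(A+B))(-B)\big),
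\end{align*}
and the groups in Theorem \ref{intro1} are those of $(X,\emptyset,D)$. The Hodge filtration $F^r$ comes from $\Omega^{\geq r}$. We have the Hyodo-Kato isomorphism
$$\rho:\ H^i_{\hk}(P)\otimes_{F_L}L\xrightarrow{\sim}H^i_{\dr}(P),$$
and we denote the resulting filtered Frobenius module by $H^i(P)$. A {\em $\phi$-map} is an $F_L$-linear map commuting with Frobenius; it acts on de Rham cohomology through $\rho$.

A divisor $Y$ is {\em transversal} to $P$ if $(X,A+Y,B)$ is a triple. Then $P_Y=(Y,A\cap Y,B\cap Y)$ is a triple too, and splitting the cube of $B+Y$ into two faces gives an exact sequence
\begin{equation}\label{les}
H^{i-1}(P_Y)\xrightarrow{\partial}H^i(X,A,B+Y)\xrightarrow{q}H^i(P)\to H^i(P_Y).
\end{equation}
Its maps are strict for the Hodge filtration \cite{De}. After a finite unramified extension of $L$, every very ample line bundle on $X$ has a section with transversal divisor. Indeed, by Bertini's theorem over $\overline k$, some section cuts all the smooth closed strata of the special fiber transversally. Along its zero locus this section can serve as one of the coordinates $U_{s+1},\dots,U_m$.

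If $P$ has pure dimension $n$, Poincar\'e duality is a perfect pairing
$$H^i_{\dr}(X,A,B)\times H^{2n-i}_{\dr}(X,B,A)\to L,$$
under which $F^1$ and $F^n$ are orthogonal. We use it only in de Rham cohomology.

\begin{lemma}\label{lefschetz}
Let $P$ be projective of pure dimension $n$, and let $Y$ be ample and transversal.
\begin{enumerate}
\item For $i<n$, the map $H^i(P)\to H^i(P_Y)$ is injective.
\item If $X\setminus A$ is affine, $q:H^n(X,A,B+Y)\to H^n(P)$ is surjective, also on $F^1$.
\item If $X\setminus B$ is affine, $H^n(P)\to H^n(X,A+Y,B)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
If $X\setminus A$ is affine, a triple has no cohomology above its dimension. By duality, if $X\setminus B$ is affine, it has none below its dimension. So $H^i(X,A,B+Y)=0$ in (1) and $H^n(P_Y)=0$ in (2), and both claims follow from (\ref{les}). Claim (3) is the transpose of (2) for $(X,B,A)$.
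\end{proof}

\subsection{Moving a divisor}
Let $f\in H^0(X,\sll)$ define a divisor transversal to $P$, and let $s_1,\dots,s_N\in H^0(X,\sll)$. Put
\begin{equation}\label{family}
R=\so_L\langle T_1,\dots,T_N\rangle,\qquad S=R[1/p],\qquad f_T=f+p\sum_aT_as_a.
\end{equation}
Let $Y_T\subset X_R$ be the divisor of $f_T$. For $z\in\so_{L'}^N$, with $L'/L$ finite unramified, let $Y_z$ be its specialization. Transversality can be tested on the special fiber, so all these divisors are transversal. Let $Q_z$ be either $(X,A+Y_z,B)$ or $(X,A,B+Y_z)$.

\begin{lemma}\label{constant}
The de Rham cohomology of $Q_T$ over $S$, with its Gauss-Manin connection, is $H^i_{\dr}(Q_0)\otimes_LS$ with the trivial connection. The resulting isomorphism $H^i_{\dr}(Q_z)\simeq H^i_{\dr}(Q_0)\otimes_LL'$ corresponds under $\rho$ to the equality $H^i_{\hk}(Q_z)=H^i_{\hk}(Q_0)\otimes F_{L'}$.
\end{lemma}
\begin{proof}
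Let $C$ be the reduction modulo $p$ of the cube of $Q_0$, and let $\so_L^\times$ be $\so_L$ with its canonical log-structure. The cube of $Q_T$ is a proper log-smooth lifting of $C\otimes R/p$. By the crystalline-de Rham comparison and crystalline base change \cite[Sec.~6]{Ka}, its de Rham cohomology is $H^i_{\crr}(C/\so_L^\times)\otimes R$. This identification respects the connection and specialization at $z$. Finally, $\rho$ is by construction the composite of a map $H^i_{\hk}\otimes L\to H^i_{\crr}(C/\so_L^\times)_\Q$, which depends only on $C$, with the crystalline-de Rham comparison \cite[Sec.~5]{HK}, \cite[1.16]{Be}.
\end{proof}

The Poincar\'e pairing is horizontal, so it is independent of $z$ under these identifications.

\subsection{Alterations}
\begin{lemma}\label{alteration}
Let $Z$ be a variety over $L$ and $W\subset Z$ a closed subvariety with smooth complement. There are finitely many projective triples $P_a$, over finite extensions $L_a$ of $L$, and maps of pairs $(X_a\setminus A_a,B_a\setminus A_a)_{L_a}\to(Z,W)$ such that
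$$H^i_{\eet}(Z_{\ovk},W_{\ovk};\Q_p)\to\bigoplus_aH^i_{\eet}(P_a)$$
is injective. The maps can be made to extend to $X_a\to\overline Z$, for any given compactification $\overline Z$ of $Z$ over $\so_L$.
\end{lemma}
\begin{proof}
After extending $L$ and treating the components of $Z\setminus W$ one at a time, we may assume that $Z\setminus W$ is geometrically connected and dense in $\overline Z$. After a blow-up, $\overline Z\setminus Z$ is the support of a Cartier divisor. By \cite[Th.~6.5]{dJ} there is a projective alteration $X\to\overline Z$ which, together with the preimage of $\overline Z\setminus(Z\setminus W)$, is a strictly semistable pair over a finite extension of $L$. Let $A$ consist of the horizontal boundary components over $\overline Z\setminus Z$, and $B$ of the other horizontal ones.

The map $f:(X\setminus A)_{\ovk}\to Z_{\ovk}$ is proper, and the preimage of $W$ is $B\setminus A$. Our pullback is therefore induced by $j_!\Q_p\to j_!j^*\mathrm Rf_*\Q_p$, where $j$ is the inclusion of $Z\setminus W$. As $Z\setminus W$ is smooth, the trace divided by $\deg f$ splits this map.
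\end{proof}

\section{Rigidity of Hyodo-Kato cohomology via generic divisors}
The results of this section involve neither period rings nor period morphisms.

\subsection{Generic divisors}
\begin{proposition}\label{generic}
Let $P=(X,A,B)$ be projective of pure dimension $n\geq1$. After a finite unramified extension of $L$, there are ample divisors $Y$ and $Y'$, each transversal to $P$, such that
\begin{enumerate}
\item a $\phi$-endomorphism of $H^n(X,A+Y,B)$ that kills $F^n$ is zero;
\item a $\phi$-map $H^n(P)\to H^n(X,A,B+Y')$ that preserves $F^1$ kills $F^1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\omega=\Omega^n_{X_L}(A)$. Let $\sll$ be so high a power of a very ample bundle that the multiplication maps
\begin{equation}\label{mult}
H^0(X_L,\omega\otimes\sll)\otimes H^0(X_L,\sll)^{\otimes m}\to H^0(X_L,\omega\otimes\sll^{m+1}),\qquad m\geq0,
\end{equation}
are surjective. Choose a section $f$ of $\sll$ with transversal divisor, and form the family (\ref{family}) using a basis $s_1,\dots,s_N$ of $H^0(X,\sll)$. Put $V=H^n_{\dr}(X,A+Y_0,B)$. By Lemma \ref{constant}, the Hodge filtration of $(X,A+Y_z,B)$ gives a subspace $F^n_z\subset V\otimes L'$.

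\begin{lemma}\label{point}
Let $E$ be a finite dimensional $\Q_p$-subspace of the $L$-linear dual $V^\vee$. There is a point $z$, over a finite unramified extension of $L$, such that no nonzero element of $E$ vanishes on $F^n_z$.
\end{lemma}
\begin{proof}
Let $\eta_1,\dots,\eta_e$ be a basis of $H^0(X_L,\omega\otimes\sll)$. The class $[\eta_b/f_T]\in V\otimes S$ specializes at $z$ to an element of $F^n_z$. For $\lambda\in V^\vee$ put
$$\Phi_\lambda=\big(\lambda[\eta_b/f_T]\big)_b\in S^e.$$
It suffices to find $z$ with $\Phi_\lambda(z)\neq0$ for all nonzero $\lambda\in E$.

We first show that $\Phi_\lambda\neq0$ when $\lambda\neq0$. The complement of $Y_T$ in $X_S$ is affine, so the sections of $\Omega^\bullet(\log(A+B))(-B)$ over it compute the relative de Rham cohomology. As $X,A,B$ are constant, the connection is differentiation in $T$:
$$\nabla_{T_{a_1}}\cdots\nabla_{T_{a_m}}[\eta_b/f_T]\,\big|_{T=0}=(-p)^m\,m!\,\big[s_{a_1}\cdots s_{a_m}\eta_b/f^{m+1}\big].$$
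By (\ref{mult}), the forms on the right span $H^0(X_L\setminus Y_0,\omega)$, which surjects onto $V$. Hence $\Phi_\lambda=0$ forces $\lambda=0$.

Now give $S^e$ the Gauss norm. For $\Phi\neq0$, scale $\Phi$ to norm $1$ by a power of $\pi_L$ and let $\overline\Phi\in k_L[T]^e\setminus\{0\}$ be the reduction. This is a locally constant function of $\Phi$. It therefore takes finitely many values on the compact set
$$\{\Phi_\lambda:\ \lambda\in E,\ |p|\leq\|\Phi_\lambda\|\leq1\}.$$
Choose $\overline z\in\overline k^N$ at which none of these finitely many nonzero vectors of polynomials vanishes, and lift it to $z$. Every nonzero $\lambda\in E$ has a $\Q_p$-multiple that occurs in the compact set, so $\Phi_\lambda(z)\neq0$.
\end{proof}

We return to the proposition. The $\phi$-maps between Frobenius modules of ranks $a$ and $b$ form a $\Q_p$-vector space of dimension at most $ab$. After a finite unramified extension of $L$, this space no longer grows under further such extensions. The Frobenius modules in (1) and (2) do not depend on $z$, so we can make this extension before choosing $z$.

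For (1), let $E$ be the $\Q_p$-span of the forms $\lambda\circ u$, where $\lambda$ runs over a basis of $V^\vee$ and $u$ over the $\phi$-endomorphisms. Take $Y=Y_z$ with $z$ as in Lemma \ref{point}. If $u$ kills $F^n_z$, then every $\lambda\circ u$ is zero, so $u=0$.

For (2), make the same construction for $(X,B,A)$, and call the divisors $Y'_z$. Now $V^\vee=H^n_{\dr}(X,A,B+Y'_0)$. Let $E$ be the $\Q_p$-span of the elements $u(x)$, where $x$ runs over a basis of $F^1H^n_{\dr}(P)$ and $u$ over the $\phi$-maps $H^n(P)\to H^n(X,A,B+Y'_0)$. Take $Y'=Y'_z$ with $z$ as in Lemma \ref{point}. If $u(x)$ lies in $F^1H^n_{\dr}(X,A,B+Y'_z)$, it is orthogonal to $F^n_z$, and so it is zero.
\end{proof}

\subsection{The rigidity theorem}
\begin{theorem}\label{rigidity}
Suppose given, for every projective triple $P$ and every $i$, a $\phi$-endomorphism $g$ of $H^i(P)$ that preserves $F^1$. Assume that $g$ commutes with pullbacks and with the maps $\partial$, and that $g=0$ on $(\Spec\so_K,\emptyset,\emptyset)$. Then $g=0$.
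\end{theorem}
\begin{proof}
Finite unramified base change is a pullback and is injective on cohomology, so we may use it freely. We argue by induction on the degree $n$. After such a base change, each connected component of $X$ has a section that avoids $A+B$. These sections detect $H^0(P)$, which settles $n=0$. Let $n\geq1$ and assume that $g=0$ in degree $n-1$.

{\em {\rm (i)} If $P$ has pure dimension $n$ and $X\setminus A$ is affine, then $g$ kills $F^1H^n(P)$.}
Take $Y'$ as in Proposition \ref{generic}. By Lemma \ref{lefschetz}(2), the sequence
$$H^{n-1}(P_{Y'})\xrightarrow{\partial}H^n(X,A,B+Y')\xrightarrow{q}H^n(P)\to0$$
is exact. Since $g\partial=\partial g=0$, on the middle term we have $g=uq$ for a $\phi$-map $u:H^n(P)\to H^n(X,A,B+Y')$. As $q$ is surjective on $F^1$, the map $u$ preserves $F^1$. Hence it kills $F^1$. From $gq=qg=quq$ we get $g=qu$ on $H^n(P)$, and the claim follows.

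{\em {\rm (ii)} If $P$ has pure dimension $n$ and $X\setminus B$ is affine, then $g=0$ on $H^n(P)$.}
Take $Y$ as in Proposition \ref{generic}. Step (i) applies to $(X,A+Y,B)$ and shows that $g$ kills $F^1\supset F^n$ there. So $g=0$ on $H^n(X,A+Y,B)$. This group contains $H^n(P)$ by Lemma \ref{lefschetz}(3).

{\em {\rm (iii)} The general case.}
We may assume that $X$ is connected. Embed it in $\PP^m$ with $m\geq n$, and let $J\subset X\times\check\PP^m$ be the incidence divisor. The complement of $J$ is affine and is a bundle of affine spaces over $X$. Pullback to the triple
$$(X\times\check\PP^m,\ A\times\check\PP^m+J,\ B\times\check\PP^m)$$
is therefore an isomorphism on cohomology. So we may assume that $X\setminus A$ is affine and that $P$ has pure dimension at least $n$. By Lemma \ref{lefschetz}(1) we may cut it down to dimension $n$. By Lemma \ref{lefschetz}(2), $H^n(P)$ is then a quotient of $H^n(X,A,B+Y)$ for an ample transversal $Y$. Step (ii) applies to this last group.
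\end{proof}

\section{Comparison of period morphisms}
We first turn rigidity into a uniqueness criterion. We then add what is needed for Chern classes and for motives.

\subsection{A uniqueness criterion}\label{crit-sec}
\begin{definition}\label{period}
A {\em period isomorphism} is a family of $\B_{\st}$-linear isomorphisms
$$\alpha:\ H^i_{\eet}(P)\otimes\B_{\st}\xrightarrow{\sim}H^i_{\hk}(P)\otimes_{F_L}\B_{\st},$$
for all $i$ and all triples $P$ over all $L$, that
\begin{enumerate}
\item commute with $G_L=\operatorname{Gal}(\ovk/L)$ and Frobenius, and become filtered isomorphisms over $\B_{\dr}$;
\item commute with pullbacks and with the maps $\partial$;
\item give the identity of $\B_{\st}$ for $(\Spec\so_K,\emptyset,\emptyset)$.
\end{enumerate}
\end{definition}

We use the following facts about the known constructions. The syntomic method (\cite{Ts}, and \cite{CN} for horizontal divisors), the almost \'etale method \cite{Fa}, and the $h$-cohomology method \cite{Be} each give an isomorphism satisfying (1) and (3) for proper semistable log-schemes. Each comes from maps of complexes that are functorial in the log-scheme and in the base field. It therefore extends to finite diagrams of log-schemes, compatibly with their long exact sequences; see \cite{Tc}, \cite{Ki}, \cite{Be}. This extension is how the period morphisms with compact support are defined. Applied to the cubes of triples, it gives period isomorphisms $\alpha^{\rm T}$, $\alpha^{\rm F}$, $\alpha^{\rm B}$.

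\begin{theorem}\label{criterion}
There is only one period isomorphism. In particular, $\alpha^{\rm T}=\alpha^{\rm F}=\alpha^{\rm B}$.
\end{theorem}
\begin{proof}
Let $\alpha,\alpha'$ be two of them. The endomorphism $\alpha'\alpha^{-1}-1$ of $H^i_{\hk}(P)\otimes\B_{\st}$ is $\B_{\st}$-linear and $G_L$-equivariant. Since $\B_{\st}^{G_L}=F_L$, it equals $g\otimes1$ for an endomorphism $g$ of $H^i_{\hk}(P)$. By Definition \ref{period}, $g$ satisfies the hypotheses of Theorem \ref{rigidity}. So $\alpha=\alpha'$ on projective triples. For any triple $P$, Lemma \ref{alteration} with $\overline Z=X$ gives morphisms from projective triples that are jointly injective on $H^i_{\eet}(P)$. Hence $\alpha^{-1}\alpha'=1$ on $P$ as well.
\end{proof}

The last step also gives equality on any larger class of proper models on which both maps are defined and functorial, such as log-smooth models of Cartier type.

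\subsection{Comparison of period morphisms for cohomology with compact support}
Let $(X,D)$ be as in Theorem \ref{intro1} and put $P=(X,\emptyset,D)$.

\subsubsection{Chern classes}
We spell out condition (c). Let $X'$ run over the regular vertical log-blow-ups of the schemes $X_{\so_L}$. The preimages $X'_I$ of the $D_I$ are regular. Let $K^c_j(\Z/p^\nu)$ be the colimit over $X'$ of the $j$-th homotopy group of the total fiber of the cube $I\mapsto K(X'_I)/p^\nu$, and put
$$K^c_j=\Q\otimes\varprojlim_\nu K^c_j(\Z/p^\nu).$$
There are Chern classes $c^{\eet}_{r,j}$ and $c^{\synt}_{r,j}$ from $K^c_j$ to the geometric \'etale and syntomic cohomology of $P$, of twist $r$ and degree $i=2r-j$. They come from maps of pointed simplicial presheaves, given by the universal classes on $B_\bullet GL$. They are therefore additive for $j\geq3$ and commute with the long exact sequences of cubes; see \cite[Sec.~4, 5]{NR}.

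Let $h_r$ be the canonical map from syntomic cohomology, through absolute crystalline cohomology, to $H^i_{\hk}(P)\otimes\B_{\st}$. Embed $\Q_p(r)$ in $\B_{\st}$ as $\Q_pt^r$. Condition (c) is the identity
\begin{equation}\label{chern}
\alpha_i\circ c^{\eet}_{r,j}=h_r\circ c^{\synt}_{r,j}.
\end{equation}

We use three published results on the $K$-theory of a single scheme. Let $j\geq2d+3$, let $p^\nu\geq5$, and let $Z$ be a smooth $\ovk$-variety of dimension at most $d$.
\begin{enumerate}
\item[(K1)] For a regular flat $\so_L$-scheme of finite type and relative dimension at most $d$, restriction to the generic fiber is bijective on $K_j(-,\Z/p^\nu)$ \cite[Lemma 3.5]{N1}.
\item[(K2)] For $2r\geq j$, the class $c^{\eet}_{r,j}$ kills $F^{r+1}_\gamma K_j(Z,\Z/p^\nu)$. The cokernel of its restriction to $F^r_\gamma$ is killed by a nonzero integer independent of $\nu$ \cite[Prop.~3.2]{N1}.
\item[(K3)] The group $K_j(Z,\Z/p^\nu)$ has a finite filtration whose $r$-th graded piece is a subquotient of the motivic cohomology group $H^{2r-j}_{\rm M}(Z,\Z/p^\nu(r))$ \cite{FS}. The latter is zero for $2r<j$ \cite{Vo} and equals \'etale cohomology for $r\geq d$ \cite{Su}.
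\end{enumerate}

\begin{proposition}\label{span}
For $j\geq2d+3$ the groups $K^c_j(\Z/p^\nu)$ are finite, and the total Chern class
$$(c^{\eet}_{r,j})_r:\ K^c_j\to\bigoplus_rH^{2r-j}_{\eet}(P)(r)$$
is an isomorphism.
\end{proposition}
\begin{proof}
For $Z$ as above, consider the total Chern class
$$K_j(Z,\Z/p^\nu)\to\bigoplus_rH^{2r-j}_{\eet}(Z,\Z/p^\nu(r)).$$
By (K2) it is triangular with respect to the $\gamma$-filtration, and its cokernel has exponent bounded independently of $\nu$. The target has a bounded number of generators, so the cokernel has bounded order. By (K3) the source has order at most that of the target, so the kernel has bounded order too. The map thus becomes an isomorphism under $\Q\otimes\varprojlim_\nu$.

By (K1), this proves both claims at every vertex of the cube, for all $j\geq2d+3$. The total fiber is obtained by taking fibers repeatedly. The group $\pi_j$ of a fiber lies in an exact sequence with $\pi_j$ and $\pi_{j+1}$ of the source and target, and $\varprojlim$ is exact on finite groups. The five lemma finishes the proof.
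\end{proof}

\subsubsection{Proof of Theorem \ref{intro1}}
{\em {\rm (i)} Uniqueness.} We may assume that $i\leq2d$. Take $r\geq2d+2$ and $j=2r-i$. By Proposition \ref{span}, $c^{\eet}_{r,j}$ is surjective. So (\ref{chern}) determines the $\B_{\st}$-linear map $\alpha_i$.

{\em {\rm (ii)} Existence.} The map $\alpha^{\rm T}$ is natural and satisfies (a) and (b). Let $\beta_r$ be the Fontaine-Messing map from syntomic to \'etale cohomology, normalized to respect products and first Chern classes. We have $\alpha^{\rm T}\beta_r=h_r$. For large $r$ this is the definition of $\alpha^{\rm T}$, and it follows for all $r$ on multiplying by a power of $t$. The map $\beta_r$ comes from maps of complexes of sheaves, and it sends the universal syntomic Chern class to the universal \'etale one \cite[Sec.~4]{N2}. Hence $\beta_rc^{\synt}_{r,j}=c^{\eet}_{r,j}$, which gives (\ref{chern}).

{\em {\rm (iii)} The three constructions.} We have $\alpha^{\rm F}=\alpha^{\rm T}$ by Theorem \ref{criterion}. The motivic period morphism $\alpha^{\rm N}$ is given by the following recipe, with $r$ and $j$ as in (i). For an integral class $y=(y_\nu)$ in $H^i_{\eet}(P)(r)$, choose an integer $C\neq0$ and classes $x_\nu\in K^c_j(\Z/p^\nu)$ with $c^{\eet}_{r,j}(x_\nu)=Cy_\nu$, such that the crystalline images $w_\nu$ of $c^{\synt}_{r,j}(x_\nu)$ are compatible. Then $\alpha^{\rm N}(y)$ is the image of $C^{-1}(w_\nu)_\nu$ in $H^i_{\hk}(P)\otimes\B_{\st}$.

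Such choices exist by Proposition \ref{span}. Given any of them, the classes in $K^c_j(\Z/p^\nu)$ with \'etale Chern class $Cy_\nu$ and crystalline Chern class $w_\nu$ form an inverse system of nonempty finite sets. Let $x$ be in its limit. By (\ref{chern}),
$$C\alpha^{\rm N}(y)=h_rc^{\synt}_{r,j}(x)=\alpha^{\rm T}c^{\eet}_{r,j}(x)=C\alpha^{\rm T}(y).$$
So $\alpha^{\rm N}$ is well defined and equals $\alpha^{\rm T}$.\qed

\subsection{Period morphisms for motives}
A triple $P$ over $L$ defines a motive $M(P)\in\DM$, namely that of the pair $(X\setminus A,B\setminus A)_L$ viewed over $K$. Its geometric cohomology is the sum of the cohomologies of the conjugates of $P$. A {\em lift} of a period isomorphism is a natural $\B_{\st}$-linear isomorphism
$$H^i_{\eet}(M)\otimes\B_{\st}\xrightarrow{\sim}H^i_{\hk}(M)\otimes_{F^{\rm nr}}\B_{\st},\qquad M\in\DM,$$
that commutes with shifts and Tate twists and is the given map on every $M(P)$. The realization complexes are extended from fields, so maps between them in the derived category of $\B_{\st}$-modules are the same as maps on cohomology.

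\begin{lemma}\label{lift}
A period isomorphism has at most one lift.
\end{lemma}
\begin{proof}
Let $1+\delta$ be the ratio of two lifts. Then $\delta$ is a natural endomorphism of $H^*_{\eet}\otimes\B_{\st}$ that vanishes on the motives $M(P)$. By Lemma \ref{alteration}, it vanishes on the motive of every pair $(Z,W)$ with $Z\setminus W$ smooth.

After a twist, a given motive $M$ is effective. On smooth affine varieties, a complex of presheaves with transfers representing $M$ has a left resolution by sums of representable presheaves. Since $M$ is compact, it is a retract of a finite subcomplex. So, after a shift, we may take $M$ to be a complex $X_m\to\dots\to X_0$ of smooth affine varieties and finite correspondences.

We use the Basic Lemma of Beilinson and Nori \cite[Sec.~2.5]{HM}. It says that, in an affine variety $Z$ of dimension $\leq s$, every closed subset of dimension $<s$ lies in a closed subset $W$ of dimension $<s$ such that $Z\setminus W$ is smooth and $(Z,W)$ has cohomology only in degree $s$. Apply it to filter each $X_a$ by closed subvarieties $X_a^s$ of dimension $\leq s$, so that consecutive pairs have these two properties. Doing this for $a=m,m-1,\dots$ in turn, we can arrange that the support of the differential carries $X_a^s$ into $X_{a-1}^s$.

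Let $G_s\subset M$ be the subcomplex with $X_a^{s-a}$ in degree $a$. The differential maps $G_s$ into $G_{s-1}$, so
$$G_s/G_{s-1}=\bigoplus_aM(X_a^{s-a},X_a^{s-a-1})[a].$$
This motive has cohomology only in degree $s$, and $\delta$ vanishes on it. Consequently
$$H^i_{\eet}(M)\hookrightarrow H^i_{\eet}(G_i)\twoheadleftarrow H^i_{\eet}(G_i/G_{i-1}),$$
and $\delta$ vanishes on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro2}]
The first assertion is Theorem \ref{criterion}. D\'eglise and Nizio{\l} constructed a lift of $\alpha^{\rm B}$ that respects the Galois action, Frobenius, monodromy, and the filtration over $\B_{\dr}$ \cite[4.15]{DN}. They proved that it respects products, including those between cohomology with and without compact support \cite[Prop.~4.24]{DN}. Since $\alpha^{\rm T}=\alpha^{\rm F}=\alpha^{\rm B}$, it is also a lift of $\alpha^{\rm T}$ and of $\alpha^{\rm F}$. By Lemma \ref{lift}, none of the three has any other lift.
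\end{proof}

\end{document}
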